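\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\sc optimal delayed regularity estimates for\\ graphical curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip 8pt
\parindent 0pt
\maketitle

\begin{abstract}
Sobnack and Topping showed that a non-negative graph of area $A$, evolving by curve shortening flow, obeys a gradient bound depending only on $A$ and $t$ once $t>A/\pi$. We find the best possible bound at every such time: it is the greatest slope of the flow from a delta function. We then remove the hypotheses of sign and integrability, assuming only that the integrals of the initial data over intervals are bounded. The optimal bound in this class is given by flows from two delta functions of opposite sign. We also compute the exact rates at which the optimal bounds blow up at the threshold time.
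\end{abstract}

\section{Introduction}

A plane curve moves by curve shortening flow if its velocity equals its curvature vector. For the graph of a function $y(\cdot,t)$, this amounts to the equation
\begin{equation}\label{GCSF}
y_t=\frac{y_{xx}}{1+y_x^2}=(\arctan y_x)_x .
\end{equation}
Ecker and Huisken \cite{EH1,EH2} solved \eqref{GCSF} for all time from any locally Lipschitz $y_0:\R\to\R$, and Chou and Zhu \cite{CZ} proved that the solution is unique. We call it the \emph{flow} of $y_0$.

How little need one know about $y_0$ in order to bound the gradient later? A bound on the height is enough, by Evans and Spruck \cite{ES}; see also Andrews and Clutterbuck \cite{AC}. So is a bound in $L^p$ with $p>1$, by Chou and Kwong \cite{CK}. These estimates hold at every positive time. Sobnack and Topping \cite{ST1} discovered that $p=1$ is different. If $y_0\geq0$ has area $A_0$, then no gradient bound in terms of $A_0$ and $t$ is possible until the threshold time $\tau=A_0/\pi$, but afterwards
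\begin{equation}\label{old}
\arctan|y_x|\leq\frac{A_0}{4t}+\frac\pi4 .
\end{equation}
This is \cite[Theorem 1.2]{ST1}, and it is refined in \cite[Theorem 1.8]{ST1}. Later work localised the accompanying height estimate \cite{So}, bounded the slope of non-graphical curves with radial ends in terms of their swept area \cite{ST2}, and proved uniqueness for $L^1_{loc}$ data \cite{Ba}.

These papers do not identify the optimal bound. In this paper we do so for every $t>\tau$. Let
\[
\varphi_\rho(x):=\rho^{-2}(\rho-|x|)_+
\]
be the hat function of unit area. As $\rho\downarrow0$, the flows of $A\varphi_\rho$ converge smoothly locally on $\R\times(A/\pi,\infty)$ to a solution $Y_A$, the flow from a delta function of mass $A$. It appears as a subsequential limit in \cite[Theorem 1.9]{ST1}, and we prove full convergence in Section \ref{delta}. We write $\kappa[y]=y_{xx}(1+y_x^2)^{-3/2}$ for the curvature.

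\begin{thm}[The delta function is extremal]\label{main}
Let $y$ be the flow of a locally Lipschitz function $y_0\geq0$ with $A_0:=\|y_0\|_{L^1}\in(0,\infty)$, and let $Y=Y_{A_0}$. Then at every time $t>A_0/\pi$,
\begin{equation}\label{three}
\sup y\leq\sup Y,\qquad \sup|y_x|\leq\sup|Y_x|,\qquad \inf\kappa[y]\geq\inf\kappa[Y].
\end{equation}
Moreover, for each $x$ there is a $z$ with
\begin{equation}\label{pointwise}
y(x,t)=Y(z,t)\quad\text{and}\quad|y_x(x,t)|\leq|Y_x(z,t)|.
\end{equation}
\end{thm}

The data $A_0\varphi_\rho$ show that none of the bounds \eqref{three} can be improved at any time.

Next we drop the sign condition and integrability. We assume only that, for some $P,N\in[0,\infty)$,
\begin{equation}\label{PN}
-N\leq\int_Iy_0\,dx\leq P\qquad\text{for every bounded interval }I\subset\R.
\end{equation}
If $y_0\in L^1$ we may take $P=\|(y_0)_+\|_{L^1}$ and $N=\|(y_0)_-\|_{L^1}$. But \eqref{PN} also allows data such as $x\cos(x^2)$. For $a<b$ and $t>\max\{P,N\}/\pi$, let $V^{P,N}_{a,b}$ be the flow from $-N\delta_a+P\delta_b$, constructed in Section \ref{delta}. For $P,N\in[0,\pi)$ define
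\[
H(P):=Y_P(0,1),\qquad G(P,N):=\sup\big\{\partial_xV^{P,N}_{a,b}(x,1)\ :\ a<b,\ x\in\R\big\}<\infty .
\]
By scaling, the first two bounds in \eqref{three} are $t^{1/2}H(A_0/t)$ and $G(A_0/t,0)$.

\begin{thm}[Optimal estimates without sign or integrability]\label{signed}
Let $y$ be the flow of a locally Lipschitz function satisfying \eqref{PN}. Then
\[
y\leq t^{1/2}H(P/t)\ \text{ for }t>P/\pi,\qquad y\geq-t^{1/2}H(N/t)\ \text{ for }t>N/\pi,
\]
and
\[
|y_x|\leq G(P/t,N/t)\quad\text{for }t>\max\{P,N\}/\pi .
\]
Each bound is best possible at each time, even among compactly supported data with $\|(y_0)_+\|_{L^1}\leq P$ and $\|(y_0)_-\|_{L^1}\leq N$.
\end{thm}

The thresholds cannot be lowered, by \cite[Theorem 1.1]{ST1}. One consequence of Theorem \ref{signed} is that \eqref{old} holds unchanged for $L^1$ data of any sign. More generally:

\begin{thm}[An explicit estimate]\label{explicit}
In the setting of Theorem \ref{signed}, for all $t>0$ we have
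\[
\arctan|y_x|\leq\frac{P+N}{4t}+\frac\pi4 .
\]
\end{thm}

Finally we determine the size of the optimal bounds. Put
\[
G^*(A):=\sup_{P+N\leq A}G(P,N),
\]
so that $G^*(A_0/t)$ is the optimal gradient bound for signed data with $\|y_0\|_{L^1}\leq A_0$. We write $\ep:=1-A/\pi$. When $A=A_0/t$, this is $\ep=(t-\tau)/t$.

\begin{thm}[Exact rates]\label{rates}
\leavevmode
\begin{enumerate}
\item As $A\uparrow\pi$, we have $\displaystyle G(A,0)\sim G^*(A)\sim\frac{2}{\pi\ep\log(1/\ep)}$.
\item As $A\uparrow\pi$, we have $\displaystyle\log G(A,A)\sim\frac{\log(1/\ep)}{\ep}$.
\item As $A\downarrow0$, we have $\displaystyle G(A,0)\sim G^*(A)\sim\frac{A}{\sqrt{8\pi e}}$.
\end{enumerate}
\end{thm}

For comparison, both \eqref{old} and its refinement in \cite{ST1} give a bound asymptotic to $4/(\pi\ep)$ near the threshold. This has the right power of $\ep$, but is too large by the unbounded factor $2\log(1/\ep)$. For small $A$, that is, for large times, the refinement gives $\frac A2\log(1/A)$ to leading order, again too large by a logarithm. Part 2 shows that passing from the $L^1$ norm to the weaker condition $|\int_Iy_0|\leq A_0$ keeps the threshold time but makes the blow-up far faster.

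The proof of Theorems \ref{main} and \ref{signed} counts crossings of the \emph{primitives} of two solutions. Given a flow and a point in space-time, we use a connectedness argument to find a step function with two jumps whose evolution is tangent to the primitive of the flow at that point. The initial crossing pattern then orders the second derivatives of the primitives, which are the slopes we want to compare.

Several ingredients have a history. Gradient estimates by counting crossings go back to Angenent \cite{An}, and the form of Sturm's principle that we use is classical; see Matano \cite{Ma}. The primitive and the Harnack quantity of Section \ref{harnack} are taken from \cite{ST1}. For other diffusion equations, symmetrisation shows that the flow from a delta function has the greatest height; see V\'azquez \cite{Va}. The first bound in \eqref{three} is of that type. The use of extremals with few atoms is modelled on the Markov--Krein theory of linear moment problems \cite{KS}.

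\begin{rmk}
We have not been able to decide whether $G^*(A)=G(A,0)$ for every $A$, that is, whether a single delta function is also extremal among signed data of given $L^1$ norm. Theorem \ref{rates} gives this only asymptotically, at both ends of the range. For the heat equation all splittings $A=P+N$ give the same constant, so any difference is a nonlinear effect.
\end{rmk}

\section{Primitives and sign patterns}

In this section we collect the results that we take from \cite{ST1} and prove two comparison lemmas.

\begin{thm}[{Sobnack--Topping \cite{ST1}}]\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Lemma 4.1.)} There is a convex decreasing diffeomorphism $W$ of $(0,\infty)$, with $W^{-1}=W$ and $\int_0^\infty W=\frac\pi2$, such that $\w(x,t):=t^{1/2}W(xt^{-1/2})$ solves \eqref{GCSF}. With $\sigma(x):=\int_x^\infty W$, we have $-\arctan W'=\frac12xW+\sigma$. As $x\to\infty$, for some $c_0>0$,
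\begin{equation}\label{Wasy}
W(x)\sim c_0x^{-2}e^{-x^2/4},\qquad|W'(x)|\sim\tfrac12xW(x),\qquad\sigma(x)\sim2W(x)/x,
\end{equation}
where the last relation follows from the second by l'H\^opital's rule.
\item[(b)] \emph{(Theorem 1.3.)} A positive solution of \eqref{GCSF} on $\R\times(0,t_0)$ satisfies $|y_x|\leq1/|W'(t^{-1/2}y)|$.
\item[(c)] \emph{(Theorem 1.5.)} If $y_0\geq0$ has area $A_0<\pi t$, then $y(\cdot,t)\leq t^{1/2}W(\sigma^{-1}(A_0/2t))$.
\item[(d)] \emph{(Lemma 4.2 and its proof.)} If $y_0$ vanishes on $[R,\infty)$, then $|y(x,t)|\leq\w(x-R,t)$ for $x>R$.
\item[(e)] \emph{(Lemma 2.3, Corollary 2.5.)} Ordered data have ordered flows, and non-negative flows conserve area. There are cut-off functions $\chi_i:\R\to[0,1]$, compactly supported and non-increasing in $|x|$, such that a subsequence of the flows of $\chi_iy_0$ converges smoothly locally to the flow of $y_0$.
\end{enumerate}
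\end{thm}

Combining (e), (c), (b) and interior parabolic regularity gives the following.

\begin{lem}\label{bounds}
If $\|(y_0)_+\|_{L^1}\leq P$, $\|(y_0)_-\|_{L^1}\leq N$ and $t_1>\max\{P,N\}/\pi$, then $y$ and each of its derivatives is bounded on $\R\times[t_1,\infty)$ in terms of $P$, $N$, $t_1$ and the order of the derivative.
\end{lem}

We call $u_0:\R\to\R$ a \emph{potential} if $y_0=u_0'$ is Lipschitz with compact support. Its evolution is
\[
u(x,t)=(Tu_0)(x,t):=u_0(-\infty)+\int_{-\infty}^xy(s,t)\,ds ,
\]
where $y$ is the flow of $y_0$. The gradient $y_x$ is bounded \cite{EH1}, and by (d) and parabolic regularity $y$ and $y_x$ decay rapidly as $|x|\to\infty$. Hence $u$ is continuous on $[-\infty,\infty]\times[0,\infty)$, is constant in time at $x=\pm\infty$, and satisfies
\begin{equation}\label{ueq}
u_t=\arctan u_{xx}\qquad\text{for }t>0.
\end{equation}
Equation \eqref{ueq} is invariant under adding constants, under $u\mapsto-u$, under translation and reflection in $x$, and under $u\mapsto\lambda^2u(x/\lambda,t/\lambda^2)$. The difference $w$ of two solutions satisfies
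\begin{equation}\label{weq}
w_t=Dw_{xx},\qquad0<D\leq1 .
\end{equation}

\begin{lem}[Local comparison]\label{local}
Let $u_0,v_0$ be potentials and $\eta,B\geq0$. If $u_0\leq v_0+\eta$ on $[-R,R]$ and $u_0\leq v_0+B$ on $\R$, then
\[
Tu_0\leq Tv_0+\eta+B(x^2+2t)/R^2 .
\]
\end{lem}

\begin{proof}
The function $\eta+B(x^2+2t)/R^2$ is a supersolution of \eqref{weq}, and at $t=0$ it lies above the bounded solution $Tu_0-Tv_0$.
\end{proof}

We say that a function \emph{shows the pattern} $(+,-,+)$ if there are $x_1<x_2<x_3$ at which it is strictly positive, strictly negative and strictly positive respectively. Other alternating patterns are defined in the same way. A pattern shown by a pointwise limit is shown by all but finitely many terms of the sequence.

\begin{lem}[Sturm's principle]\label{sturm}
Let $w$ be a constant plus either the difference of the evolutions of two potentials, or the difference of the flows of two compactly supported Lipschitz functions. Any pattern shown by $w(\cdot,t_0)$ is shown by $w(\cdot,0)$.
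\end{lem}

\begin{proof}
In both cases $w$ is continuous on the compact rectangle $Q=[-\infty,\infty]\times[0,t_0]$ and constant on its vertical sides. Also $w_t$ is a positive multiple of $w_{xx}$ at each point with $x$ finite, $t>0$ and $w_x=0$.

Let $C$ be a component of $\{w>0\}$ in $Q$. The function $e^{-t}w$ attains its maximum over $\overline C$ at a point of $C$. This point cannot have $x$ finite and $t>0$, since there we would have $w_x=0$, $w_{xx}\leq0$ and $w_t\geq w>0$. Nor can it have $x=\pm\infty$ and $t>0$, since $w$ is constant on those sides. So $C$ meets $\{t=0\}$, and the same holds for the components of $\{w<0\}$.

Each point $(x_i,t_0)$ of the pattern is therefore joined to a point $(x_i',0)$, which we may take finite, by a path on which $w$ keeps its sign. Consecutive paths are disjoint, so $x_i'<x_{i+1}'$.
\end{proof}

\section{Flowing from delta functions}\label{delta}

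In this section we construct the extremal solutions and show that they depend continuously on the positions of the delta functions.

Fix $P,N\geq0$ and put $\tau=\max\{P,N\}/\pi$. For $-\infty\leq a<b\leq\infty$ let
\[
S=S_{a,b}:=N\one_{\{x<a\}}+P\one_{\{x>b\}} .
\]
Its derivative is $-N\delta_a+P\delta_b$, where an atom at infinity is omitted. Let $\psi(s):=\int_{-\infty}^s\varphi_1(r-1)\,dr$, which rises from $0$ at $s=0$ to $1$ at $s=2$. For $4\rho<b-a$ define the potentials
\[
S^-_\rho:=N\psi\Big(\frac{a-x}\rho\Big)+P\psi\Big(\frac{x-b}\rho\Big),\qquad
S^+_\rho:=N\psi\Big(2+\frac{a-x}\rho\Big)+P\psi\Big(2+\frac{x-b}\rho\Big),
\]
again omitting the term belonging to an infinite endpoint. Then $S^-_\rho\leq S\leq S^+_\rho$. As $\rho\downarrow0$, $S^-_\rho$ increases and $S_\rho^+$ decreases.

\begin{lem}\label{exist}
As $\rho\downarrow0$, the functions $TS^-_\rho$ and $TS^+_\rho$ converge smoothly locally on $\R\times(\tau,\infty)$ to the same solution of \eqref{ueq}.
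\end{lem}

\begin{proof}
By monotonicity and Lemma \ref{bounds}, they converge smoothly locally to solutions $u^-\leq u^+$. If $a$ or $b$ is infinite, then $S_\rho^+$ is a translate of $S^-_\rho$ by $2\rho$, so $u^+=u^-$.

Otherwise translate so that $a=-b$, and put $\lambda=(b+2\rho)/(b-2\rho)$. Then $S^+_\rho(x/\lambda)\leq S^-_\rho(x)$. Indeed, the left side vanishes for $|x|\leq b+2\rho$, and elsewhere the right side equals its greatest value on the half-line containing $x$, namely $N$ or $P$. By scaling and comparison,
\[
\lambda^2(TS^+_\rho)(x/\lambda,t/\lambda^2)\leq TS^-_\rho(x,t)+(\lambda^2-1)\max\{P,N\}.
\]
Letting $\rho\downarrow0$ gives $u^+\leq u^-$.
\end{proof}

We denote the limit by $TS$, and set $T(k+S):=k+TS$ for $k\in\R$ and
\[
V_{a,b}=V^{P,N}_{a,b}:=\partial_xTS_{a,b}.
\]
These solutions satisfy the bounds of Lemma \ref{bounds}. When $a=-\infty$ the number $N$ plays no role, and the construction works for all $t>P/\pi$.

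Lemma \ref{local} remains true for $t>\tau$ when $u_0$ or $v_0$ is a step function $k+S$. To see this, replace $S$ by $S^-_\rho$ in $u_0$ and by $S^+_\rho$ in $v_0$, and let $\rho\downarrow0$.

\begin{lem}[Stability]\label{stable}
Let $v_n$ be a uniformly bounded sequence of potentials, or of step functions $k_n+S_{a_n,b_n}$. Suppose that whenever $x_n\to x\in\R$, every accumulation point of $v_n(x_n)$ lies in the closed interval with endpoints $S(x-)$ and $S(x+)$. Then $Tv_n\to TS$ locally uniformly on $\R\times(\tau,\infty)$.
\end{lem}

\begin{proof}
The continuous functions $S^\pm_\rho$ enclose both one-sided limits of $S$. So for fixed $\rho$ and $R$, we have $S^-_\rho-\rho\leq v_n\leq S_\rho^++\rho$ on $[-R,R]$ for large $n$. Apply Lemma \ref{local} to both inequalities, and let $n\to\infty$, $R\to\infty$ and $\rho\downarrow0$ in turn.
\end{proof}

Together with Lemma \ref{bounds}, this shows that $TS_{a,b}$ and its derivatives depend continuously on $(a,b)$ in the range $-\infty\leq a<b\leq\infty$. It also shows that the flows of $A\varphi_\rho$ converge smoothly locally to $Y_A:=V^{A,0}_{-\infty,0}$, as claimed in the introduction.

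\begin{lem}\label{Yprops}
Let $A>0$ and $t>A/\pi$. Then $Y=Y_A(\cdot,t)$ is even and positive, has area $A$, and satisfies $Y_x<0$ and $Y\leq\w(x,t)$ for $x>0$.
\end{lem}

\begin{proof}
The flow of $A\varphi_\rho$ is even and non-negative. By Lemma \ref{sturm} it never shows $(+,-,+)$ after subtracting a constant, so it is non-increasing for $x>0$. It has area $A$ and lies below $\w(x-\rho,t)$ for $x>\rho$. These properties pass to the limit, the area by Lemma \ref{bounds} and dominated convergence. The strong maximum principle applied to $Y_x$ gives $Y_x<0$ for $x>0$, and hence $Y>0$.
\end{proof}

\section{Crossing arguments for the primitive}

In this section we prove Theorems \ref{main} and \ref{signed}. Both rest on the following proposition.

\begin{prop}\label{key}
Let $y$ be the flow of a compactly supported Lipschitz function $y_0\not\equiv0$ satisfying \eqref{PN}, and let $x_0\in\R$.
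\begin{enumerate}
\item If $t_0>\tau=\max\{P,N\}/\pi$, there exist $-\infty\leq a<b\leq\infty$ such that
\[
y=V_{a,b}\quad\text{and}\quad y_x\leq\partial_xV_{a,b}\qquad\text{at }(x_0,t_0).
\]
\item If $t_0>P/\pi$, then $y(x_0,t_0)\leq\sup Y_P(\cdot,t_0)$.
\end{enumerate}
\end{prop}

The idea is to push the primitive of $y_0$ down on an interval $[a,b]$ and up outside it, as far as \eqref{PN} suggests. The two parameters $a$ and $b$ are then used to match the value and first derivative of the evolved primitive at $(x_0,t_0)$.

\begin{proof}
Let $u_0$ be a primitive of $y_0$, extended continuously to $[-\infty,\infty]$, and let $u=Tu_0$. Define
\[
Z=Z_{a,b}:=\min_{[a,b]}u_0+S_{a,b},\qquad w=w_{a,b}:=u-TZ_{a,b}.
\]
Applying \eqref{PN} between a minimum point in $[a,b]$ and a point outside $[a,b]$, we get
\begin{equation}\label{order}
u_0\geq Z\ \text{ on }[a,b],\qquad u_0\leq Z\ \text{ elsewhere.}
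\end{equation}
Enlarging the interval $[a,b]$ can only decrease $Z_{a,b}$.

\emph{Step 1: forbidden patterns.} We claim that for $t>\tau$ the function $w(\cdot,t)$ does not show $(+,-,+)$. Moreover, it does not show $(-,+)$ if $a=-\infty$, and it does not show $(+,-)$ if $b=\infty$.

Take smooth $\theta_n:\R\to[0,1]$ that vanish near the finite points among $a,b$ and equal $1$ at distance at least $1/n$ from them. Then $v_n:=u_0+\theta_n(Z-u_0)$ is a potential. By \eqref{order} and continuity, at a finite endpoint the value of $u_0$ lies between the one-sided limits of $Z$. So Lemma \ref{stable} gives $Tv_n\to TZ$. By \eqref{order}, the function $u_0-v_n=\theta_n(u_0-Z)$ shows none of the patterns in question. By Lemma \ref{sturm}, neither does $u-Tv_n$, and so neither does its limit $w$.

\emph{Step 2: a family of intervals.} Let $\phi(s)=\tan(\pi s/2)$ for $|s|<1$, and $\phi(s)=\pm\infty$ for $\pm s\geq1$. For $c\in[-1,1]$ and $r\in(0,2]$ put $a=\phi(c-r)$ and $b=\phi(c+r)$, so that $a<b$. Define
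\[
f(c,r):=w_{a,b}(x_0,t_0),\qquad g(c,r):=\partial_xw_{a,b}(x_0,t_0).
\]
These functions are continuous by Section \ref{delta}, and $f$ is non-decreasing in $r$. When $r=2$ we have $Z=\min u_0$, so $f(c,2)\geq0$.

We claim that there is an $r_0>0$ with $f(c,r_0)<0$ for all $c$. If not, there are $r_n\downarrow0$ and $c_n\to c$ with $f(c_n,r_n)\geq0$. Let $[a_n,b_n]$ and $Z_n$ be the corresponding intervals and step functions. Both $a_n$ and $b_n$ tend to $p:=\phi(c)$. By \eqref{PN},
\[
Z_*:=u_0(p)+N\one_{\{x<p\}}+P\one_{\{x>p\}}\geq u_0 .
\]
Equality cannot hold throughout $\R\setminus\{p\}$, because $y_0\not\equiv0$. So there is a smooth $\zeta\geq0$, not identically zero and compactly supported in $\R\setminus\{p\}$, with $u_0+\zeta\leq Z_*$. On the support of $\zeta$ we have $Z_n\to Z_*$ uniformly. Everywhere we have $Z_n\geq u_0-\operatorname{osc}_{[a_n,b_n]}u_0$, and this oscillation tends to zero. Hence $Z_n\geq u_0+\zeta-o(1)$ uniformly on $\R$. Comparison and the strong maximum principle now give
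\[
\limsup_{n\to\infty}f(c_n,r_n)\leq\big(Tu_0-T(u_0+\zeta)\big)(x_0,t_0)<0,
\]
which is a contradiction.

\emph{Step 3: tangency.} Let $K$ be the zero set of $f$ in $[-1,1]\times[r_0,2]$. It is compact, and by Step 2 its fibre over each $c\in[-1,1]$ is a non-empty interval. Therefore $K$ is connected.

At a point of $K$ with $c=-1$ we have $a=-\infty$. There $g\leq0$, since otherwise $w(\cdot,t_0)$ would show $(-,+)$ near $x_0$. In the same way, $g\geq0$ at a point of $K$ with $c=1$. So $g$ vanishes somewhere on $K$. For the corresponding $a,b$ we have $w=w_x=0$ at $(x_0,t_0)$.

\emph{Step 4: conclusion.} Suppose that $w_{xx}(x_0,t_0)>0$. Then $w(x_0\pm h,t_0)>0$ for some small $h>0$, and $w_t(x_0,t_0)>0$ by \eqref{weq}. So for $t$ slightly less than $t_0$, the function $w(\cdot,t)$ shows $(+,-,+)$ at $x_0-h,x_0,x_0+h$. This contradicts Step 1. Since $w_x=y-V_{a,b}$, Part 1 follows.

For Part 2, run Steps 1--3 on the line $c=-1$ alone. There $a=-\infty$, so $N$ is not involved and $t_0>P/\pi$ suffices. We obtain a $b$ with $g\leq0$, that is, $y\leq V_{-\infty,b}$ at $(x_0,t_0)$. The solution $V_{-\infty,b}$ is either zero or a translate of $Y_P$.
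\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
The superlevel sets of the cut-offs $\chi_i$ of Theorem \ref{known}(e) are intervals, and
\[
\int_I\chi_iy_0\,dx=\int_0^1\Big(\int_{I\cap\{\chi_i>s\}}y_0\,dx\Big)ds .
\]
So $\chi_iy_0$ satisfies \eqref{PN}, and we may assume that $y_0$ has compact support. By scaling we may take $t=1$.

Proposition \ref{key} gives $y\leq H(P)$ and $y_x\leq G(P,N)$. Here infinite $a$ or $b$ are covered by the continuity of $V_{a,b}$ in $(a,b)$. Applying the first bound to $-y$, and the second to $y(-x,t)$, gives the remaining inequalities.

The bounds are best possible because the flows of $P\varphi_\rho$, $-N\varphi_\rho$ and $(S^+_\rho)'$ converge smoothly locally to $Y_P$, $-Y_N$ and $V_{a,b}$ respectively.
\end{proof}

Since $H$ and $G$ are optimal constants over classes that grow with $P$ and $N$, they are non-decreasing in each argument.

\begin{proof}[Proof of Theorem \ref{main}]
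First let $y_0\geq0$ be non-zero and compactly supported, with area at most $A_0$. Fix $x_0\in\R$ and $t_0>A_0/\pi$. Apply Proposition \ref{key} with $P=A_0$ and $N=0$. As $y(x_0,t_0)>0$, the resulting $V_{a,b}$ is not zero, so it is a translate of $Y$. Thus there is a $z$ with $y(x_0,t_0)=Y(z,t_0)$ and $y_x(x_0,t_0)\leq|Y_x(z,t_0)|$. By Lemma \ref{Yprops} the height determines $|z|$, and hence $|Y_x(z,t_0)|$. Applying the same argument to $y(-x,t)$ therefore gives \eqref{pointwise}.

For the curvature, we may reflect so that $m:=y_x(x_0,t_0)\geq0$, and choose $z\leq0$. Since $Y_x(z,t_0)\geq m\geq0=Y_x(0,t_0)$, there is a $z'\in[z,0]$ with $Y_x(z',t_0)=m$. Put
\[
k:=Y(z',t_0)-y(x_0,t_0)\geq0,\qquad b:=x_0-z',\qquad w(x,t):=y(x,t)+k-Y(x-b,t).
\]
Then $w=w_x=0$ at $(x_0,t_0)$.

The function $y_0+k-A_0\varphi_\rho(\cdot-b)$ is non-negative outside $(b-\rho,b+\rho)$. Once $A_0\rho^{-2}$ exceeds the Lipschitz constant of $y_0$, it is decreasing on $[b-\rho,b]$ and increasing on $[b,b+\rho]$. So it does not show $(-,+,-)$. By Lemma \ref{sturm} and the limit $\rho\downarrow0$, neither does $w(\cdot,t)$ for any $t>A_0/\pi$. At $(x_0,t_0)$ we have $w_t=w_{xx}/(1+m^2)$, so the argument of Step 4, with signs reversed, gives $w_{xx}\geq0$ there. As the slopes agree, $\kappa[y](x_0,t_0)\geq\kappa[Y](z',t_0)$.

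For general $y_0$, apply this to $\chi_iy_0$ and pass to the limit. The points $z$ in \eqref{pointwise} remain bounded because $y(x_0,t_0)>0$.
\end{proof}

\section{The Harnack estimate for signed data}\label{harnack}

In this section we prove Theorem \ref{explicit}. The Harnack quantity of \cite{ST1} bounds the slope in terms of the value of the primitive. We add a reflection argument that bounds this value for the extremal solutions.

\begin{proof}[Proof of Theorem \ref{explicit}]
There is nothing to prove unless $t>(P+N)/\pi$. By Theorem \ref{signed} and scaling, it is enough to consider $u=TS_{a,b}$ with $a,b$ finite, and to bound $\arctan u_{xx}$ at a point $(x_0,t_0)$ where $u_{xx}>0$. Reflecting if necessary, we assume $P\geq N$. By continuity we may assume $x_0\neq b$.

Let $u^\rho=TS^+_\rho$, $\alpha=u^\rho_{xx}$ and $\mathcal H=u^\rho-2t\arctan\alpha$. As in \cite[Section 2]{ST1}, differentiating \eqref{ueq} gives
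\[
\mathcal H_t-\frac{\mathcal H_{xx}}{1+\alpha^2}=-\arctan\alpha-\frac{\alpha}{1+\alpha^2}>-\frac\pi2 .
\]
The function $\mathcal H$ is bounded on finite time intervals, and continuous and non-negative at $t=0$. So $\mathcal H\geq-\pi t/2$. In the limit $\rho\downarrow0$,
\[
\arctan u_{xx}\leq\frac{u}{2t}+\frac\pi4 .
\]
It remains to prove that $2u(x_0,t_0)\leq P+N$.

Suppose not. The function $u(x,t_0)+u(2x_0-x,t_0)$ has a strict local minimum at $x_0$. So for some $\eta>P+N$ and all small $\rho$, the function
\[
u^\rho(x,t)+u^\rho(2x_0-x,t)-\eta
\]
shows $(+,-,+)$ at time $t_0$. It is a difference of two solutions of \eqref{ueq}. By Lemma \ref{sturm}, the set
\[
E=\{x:S_\rho^+(x)+S^+_\rho(2x_0-x)>\eta\}
\]
is therefore disconnected.

For $x\in E$, both terms of the sum exceed $\eta-P>N$. The set $J=\{S^+_\rho>\eta-P\}$ is empty or is a half-line contained in $(b-2\rho,\infty)$. If $x_0<b$, it follows that $E$ is empty for small $\rho$. If $x_0>b$, then $S^+_\rho(x_0+|x-x_0|)=P$, so $E=\{x:x_0-|x-x_0|\in J\}$ is an interval. Either way we have a contradiction.
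\end{proof}

\section{The delta function solution near the threshold time}

In this section we prove Part 1 of Theorem \ref{rates}. We work at time $1$, with $A<\pi$, $\tau=A/\pi$ and $\ep=1-\tau$. By the symmetry $W=W^{-1}$, the area of the wedge solution below height $h$ is
\begin{equation}\label{mu}
\mu(h,s):=\int_0^\infty\min\{\w(x,s),h\}\,dx=\int_0^h\w(r,s)\,dr=s\Big(\frac\pi2-\sigma(hs^{-1/2})\Big).
\end{equation}

\begin{lem}\label{asy}
Write $H=H(A)$. As $A\uparrow\pi$,
\[
\sigma(H)\sim\frac{\pi\ep}2,\qquad H^2\sim4\log\frac1\ep,\qquad G(A,0)\sim\frac1{|W'(H)|}\sim\frac2{\pi\ep\log(1/\ep)} .
\]
\end{lem}

The point of the proof is that below its tip, $Y_A$ has had too little time to separate from the wedge solution.

\begin{proof}
Let $Y=Y_A$ and let $U$ be its primitive. For $\tau<s\leq1$ we have $Y(0,s)\geq H$ by the maximum principle. So for $0<h<H$ we can define $X=X(h,s)>0$ by $Y(X,s)=h$. By Lemma \ref{Yprops}, $X$ is smooth and $X\leq\w(h,s)$. Set
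\[
m(h,s):=\int_0^hX(r,s)\,dr=\int_0^\infty\min\{Y,h\}\,dx=hX+A-U(X,s).
\]
Then $m_s=-\arctan Y_x(X,s)=\frac\pi2+\arctan m_{hh}$. By \eqref{mu} and Theorem \ref{known}(a), $\mu$ satisfies the same equation. So $\Phi:=\mu-m$ solves $\Phi_s=D\Phi_{hh}$ with $0<D\leq1$.

Since $\int_0^\infty(\w-Y)\,dx=\frac\pi2(s-\tau)$, we have $0\leq\Phi\leq\min\{\mu,\frac\pi2(s-\tau)\}$. Thus $\Phi$ extends continuously by zero to $h=0$ and to $s=\tau$. Also $\Phi_h=\w-X<W(h)$, because $\w$ increases with time.

Fix $h_1<H$. On $[0,h_1]\times[\tau,1]$ the function
\[
\Psi:=\sqrt\ep\,W(h_1)\exp\Big(\frac{h-h_1}{\sqrt\ep}+\frac{s-\tau}\ep\Big)
\]
satisfies $\Psi_s=\Psi_{hh}\geq D\Psi_{hh}$, and $\Psi_h>\Phi_h$ on $h=h_1$. The maximum principle gives $\Phi\leq\Psi$. Evaluating at $(h_1,1)$ and letting $h_1\uparrow H$, so that $m\to A/2$, we find
\begin{equation}\label{gap}
0\leq\int_0^H\big(W(h)-X(h,1)\big)\,dh=\frac{\pi\ep}2-\sigma(H)\leq e\sqrt\ep\,W(H).
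\end{equation}
The lower bound shows that $H\to\infty$. The upper bound and \eqref{Wasy} give $\ep\leq Ce^{-H^2/4}$, so $H=O(\sqrt{\log(1/\ep)})$. Hence $\sqrt\ep\,W(H)=o(\sigma(H))$, and \eqref{gap} gives $\sigma(H)\sim\pi\ep/2$. By \eqref{Wasy}, it follows that $H^2\sim4\log(1/\ep)$ and
\[
|W'(H)|\sim\tfrac14H^2\sigma(H)\sim\tfrac\pi2\ep\log(1/\ep).
\]

Applying Theorem \ref{known}(b) to the flows of $A\varphi_\rho$ and passing to the limit gives $G(A,0)\leq1/|W'(H)|$. For the opposite inequality put $\eta=\ep^{1/8}$. By \eqref{gap} there is an $h\in(H-\eta,H)$ with $W(h)-X(h,1)\leq e\eta^3W(H)$. As $X(\cdot,1)\leq W$ and $W$ is convex,
\[
\frac{X(h-\eta,1)-X(h,1)}{\eta}\leq|W'(H-2\eta)|+e\eta^2W(H)\sim|W'(H)|,
\]
where we used \eqref{Wasy} and $\eta H\to0$. The mean value theorem gives a point at which $|Y_x|\geq(1-o(1))/|W'(H)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}, Part 1]
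Since $G^*(A)\geq G(A,0)$, only the upper bound for $G^*$ remains. Let $y_0$ satisfy \eqref{PN} with $P+N\leq A$. Replacing $y$ by $-y$ if necessary, we assume $N\leq P$. Fix $\nu\in(0,\frac12)$.

If $N=0$, then $|y_x(\cdot,1)|\leq G(A,0)$. If $N\geq\nu$, then $|y_x(\cdot,1)|\leq G(\pi-\nu,\pi-\nu)$, which does not depend on $A$.

Suppose that $0<N<\nu$. By Theorem \ref{signed} and comparison, $y\geq-H(1)\sqrt N$ from time $N$ onwards, and $y\leq H(P)$ at time $1$. Apply Theorem \ref{known}(b) to $y+2H(1)\sqrt N$, starting at time $N$. This gives
\[
|y_x(\cdot,1)|\leq\frac1{|W'(\xi)|},\qquad\xi:=\frac{H(P)+2H(1)\sqrt N}{\sqrt{1-N}} .
\]
By Lemma \ref{asy}, $H(P)\leq H(\pi-N)\leq C\sqrt{\log(1/N)}$ with $C$ universal. Hence
\[
\xi^2\leq H(P)^2+C'\sqrt{N\log(1/N)}\leq H(A)^2+\omega(\nu),
\]
where $\omega(\nu)\to0$ as $\nu\downarrow0$.

Combining the three cases with \eqref{Wasy} and Lemma \ref{asy}, we obtain
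\[
\limsup_{A\uparrow\pi}\frac{G^*(A)}{G(A,0)}\leq e^{\omega(\nu)/4}.
\]
Now let $\nu\downarrow0$.
\end{proof}

\section{Two opposite delta functions}

In this section we prove Part 2 of Theorem \ref{rates}, keeping the notation $\tau=A/\pi$ and $\ep=1-\tau$.

\begin{proof}[Proof of the upper bound]
Let $y_0$ satisfy \eqref{PN} with $P=N=A$, and put $s=\tau+\ep/\log(1/\ep)$. From time $s$ onwards we have $|y|\leq M:=s^{1/2}H(A/s)$, and $M^2\sim4\log(1/\ep)$ by Lemma \ref{asy}. Apply Theorem \ref{known}(b) to the two solutions $M+1\pm y$, starting at time $s$. At each point one of them is at most $M+1$, so
\[
G(A,A)\leq\Big|W'\Big(\frac{M+1}{\sqrt{1-s}}\Big)\Big|^{-1}.
\]
Since $1-s\sim\ep$, the logarithm of the right side is asymptotic to $\ep^{-1}\log(1/\ep)$ by \eqref{Wasy}.
\end{proof}

For the lower bound we place two opposite spikes side by side. The arc joining them is almost vertical at time $\tau$, and we show that it tilts very slowly afterwards.

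\begin{proof}[Proof of the lower bound]
Let $y$ be the flow of $A\varphi_\rho(x-\rho)-A\varphi_\rho(x+\rho)$. It is odd in $x$. By Lemma \ref{sturm}, $y(\cdot,s)$ never shows $(+,-)$, and $y(\cdot,s)-k$ never shows $(+,-,+)$ for $k>0$. So on $[0,\infty)$ the function $y(\cdot,s)$ is non-negative, and is first non-decreasing and then non-increasing. Let $M(s)$ be its maximum, which is non-increasing in $s$.

The time derivative of the primitive is less than $\frac\pi2$, so $\int_0^\infty y(x,s)\,dx\geq A-\frac{\pi s}2$. If $h\geq M(s)$, then by Theorem \ref{known}(d) the same integral is at most $2\rho h+\mu(h,s)$. Thus
\begin{equation}\label{tall}
s\,\sigma(hs^{-1/2})\leq\pi(s-\tau)+2\rho h\qquad\text{whenever }h\geq M(s).
\end{equation}
For small $\ep$, fix $h>1$ by $\sigma(h)=2\pi\ep$, so that $h^2\sim4\log(1/\ep)$. Taking $s=1$ in \eqref{tall} shows that $M(1)>h$ for small $\rho$. Taking $s=\tau$ shows that $M(\tau)\to\infty$ as $\rho\downarrow0$, so by Theorem \ref{known}(d) the maximum points at time $\tau$ tend to $0$. Given $\eta>0$, we can therefore fix $\rho$ so that $M>h$ on $[\tau,1]$ and $y(\cdot,\tau)>h$ somewhere in $(0,\eta)$.

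On $(\eta,\infty)\times(\tau,1]$ consider the continuous functions
\[
\tilde y(x,s):=\min\Big\{h,\max_{[0,x]}y(\cdot,s)\Big\},\qquad\beta(x,s):=h-\w(x-\eta,s-\tau).
\]
Where $\tilde y<h$ we are to the left of the maximum, so $\tilde y=y$ solves \eqref{GCSF} there. We have $\tilde y=h>\beta$ for large $x$ and for $s$ near $\tau$. Also $\beta$ solves \eqref{GCSF} and tends to $-\infty$ as $x\downarrow\eta$. If $\beta-\tilde y$ were positive somewhere, then $e^{-s}(\beta-\tilde y)$ would attain a positive maximum at a point with $\tilde y<h$, which \eqref{GCSF} forbids. So $\tilde y\geq\beta$.

At $x_*:=\eta+\w(h-1,\ep)$ we have $\beta(x_*,1)=1$. Hence $y(\cdot,1)$ rises from $0$ to at least $1$ within $[0,x_*]$, and $G(A,A)\geq1/x_*$ by Theorem \ref{signed}. Letting $\eta\downarrow0$ and using \eqref{Wasy},
\[
\log G(A,A)\geq-\log\w(h-1,\ep)\sim\frac{h^2}{4\ep}\sim\frac{\log(1/\ep)}\ep .\qedhere
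\]
\end{proof}

\section{Large times}

In this section we prove Part 3 of Theorem \ref{rates} by linearising. The heat kernel $\Gamma$ satisfies $\|\Gamma_x(\cdot,t)\|_{L^\infty}=1/(t\sqrt{8\pi e})$.

\begin{proof}
Let $A_n\downarrow0$, and let $y^n$ be flows of compactly supported Lipschitz functions with $\|y_0^n\|_{L^1}\leq A_n$. Let $u^n$ be the primitives vanishing at $-\infty$, and put $v^n=u^n/A_n$. Comparing $\pm y^n$ with the flow of $|y^n_0|$ gives $\|v^n_x(\cdot,s)\|_{L^1}\leq1$, and so $|v^n|\leq1$.

For each $s>0$, Theorem \ref{known}(c) shows that $y^n\to0$ uniformly on $\R\times[s,\infty)$. By Lemma \ref{bounds} and interpolation, so do all derivatives. Now
\[
v^n_t=\frac{\arctan y^n_x}{y^n_x}\,v^n_{xx},
\]
and the coefficient tends smoothly to $1$. By interior estimates, a subsequence of $v^n$ converges smoothly locally on $\R\times(0,\infty)$ to a bounded solution $v$ of the heat equation with $\|v_x(\cdot,s)\|_{L^1}\leq1$. For each $s\in(0,1)$ we have $v_{xx}(\cdot,1)=\Gamma_x(\cdot,1-s)*v_x(\cdot,s)$. Letting $s\downarrow0$ gives $|v_{xx}(\cdot,1)|\leq1/\sqrt{8\pi e}$.

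By Theorem \ref{signed} and translation, we may choose $y^n$ so that $|y_x^n(0,1)|\geq(1-\frac1n)G^*(A_n)$. It follows that $\limsup_{A\downarrow0}G^*(A)/A\leq1/\sqrt{8\pi e}$.

For the lower bound take $y^n_0=A_n\varphi_{1/n}$. Comparing with constants by Lemma \ref{local}, we get $|v(x,s)-\one_{\{x>0\}}|\leq2s/x^2$ in the limit. So $v_x=\Gamma$. Since $G(A_n,0)\geq\|y_x^n(\cdot,1)\|_{L^\infty}$, we conclude that $\liminf_{A\downarrow0}G(A,0)/A\geq1/\sqrt{8\pi e}$. As $G(A,0)\leq G^*(A)$, this completes the proof.
\end{proof}

\end{document}
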